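# A short proof of the nonlocal bi-axial isoperimetric theorem, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Jacquier, Ruszel and Spitoni states that, for $\lambda>\lambda_c\approx1.788$, every polyomino of given area minimizing the nonlocal bi-axial perimeter is a rectangle, possibly with a strip along a shorter side, and has least classical perimeter. We give a short self-contained proof. It works for $\lambda>\lambda_*\approx1.7217$, and this threshold is optimal.

## 1. Introduction

We identify a polyomino of area $n$ with a set $P\subset\mathbb Z^2$ of $n$ cells, not necessarily connected. For $\lambda>1$, its *nonlocal bi-axial perimeter* is
$$\mathrm{Per}_\lambda(P)=\sum |x-y|^{-\lambda},$$
where the sum is over all $x\in P$ and $y\notin P$ in a common row or column.

Fix $n$ and put
$$l=\lfloor\sqrt n\rfloor,\qquad s_a=a+\lceil n/a\rceil,\qquad s=\lceil 2\sqrt n\,\rceil .$$
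By AM–GM, $s_a\ge s$. Moreover $s_l=s$: both equal $2l$, $2l+1$ or $2l+2$ according as $n=l^2$, $l^2<n\le l^2+l$, or $n>l^2+l$.

For $1\le a\le l$, take an $a\times\lfloor n/a\rfloor$ rectangle and attach the remaining $n\bmod a$ cells as one strip along a side of length $a$. This polyomino has classical perimeter $2s_a$. For $a=l$ it is the "square or quasi-square with a protuberance" of [1]. As in [1], let $\mathscr M_n$ be the set of all these polyominoes, in any position and orientation, for which $s_a=s$.

Let $\lambda_*\approx1.7217$ be the unique root of
$$2\cdot2^{-\lambda}+2\cdot3^{-\lambda}+4^{-\lambda}=1. \tag{1}$$

**Theorem.** *Let $\lambda>\lambda_*$. For every $n$ and every polyomino $P\notin\mathscr M_n$ of area $n$,*
$$\mathrm{Per}_\lambda(P)>\min_{R\in\mathscr M_n}\mathrm{Per}_\lambda(R).$$
*Thus all minimizers of area $n$ lie in $\mathscr M_n$. For $1<\lambda\le\lambda_*$ this fails at $n=5$.*

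### Previous work

Harary and Harborth [2] showed that the least classical perimeter is $2s$; see also Alonso and Cerf [3].

The nonlocal result is Theorem 1 of Jacquier, Ruszel and Spitoni [1]. They state it with a threshold $\lambda_c$ independent of $n$, give the value $\lambda_c\approx1.78788$, and work with $\lambda>1.8$. Theirs is the only proof I know of. It uses two rearrangement algorithms, four lemmas and five propositions. Four of the propositions compare rectangles with squares or quasi-squares, through nested cases, monotonicity arguments and inductions.

The inequality in [1] is worded "for any $\mathcal R\in\mathscr M_n$". This must be read as a comparison with the best member of $\mathscr M_n$, which is what the introduction of [1] describes and what its Propositions 1–5 conclude. Read as "for every $\mathcal R$", it is false for every choice of $\lambda_c$ (Remark 1).

### What is new

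The proof below has three steps.

1. One exchange argument, applied to a functional that sees only row and column sizes, reduces the problem to Young diagrams. This replaces the main algorithm of [1].
2. Three moves reduce a Young diagram to a rectangle with a strip.
3. We compare with the *most elongated* member of $\mathscr M_n$ instead of the square or quasi-square. That member is almost a full rectangle. One telescoping inequality, with a short check for heights at most 4, then replaces Propositions 2–5 of [1].

The optimal threshold is also new. The change of competitor in the third step is necessary when $\lambda<2$, because the comparison used in [1] fails in that range (Remark 2).

Reducing isoperimetric problems to weighted Young diagrams is a standard idea; see [4, 5]. The splitting into rows and columns is from [1]. Our first two moves are variants of Steps 6 and 7 of the cross-convex algorithm of [1], which builds on [3]. No result from these papers is used in the proof.

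### Notation

Put $\alpha=\lambda-1$. The left side of (1) exceeds $1.006$ at $\lambda=12/7$, so $\lambda>\lambda_*$ implies $\alpha>5/7$. Define
$$w_i=\sum_{d\ge i}d^{-\lambda},\qquad g(k)=w_1+\dots+w_k=\sum_{d\ge1}\min(k,d)\,d^{-\lambda},$$
and
$$E(P)=\sum_{L}g(|P\cap L|),$$
where $L$ runs over all rows and columns of $\mathbb Z^2$. The sequence $w_i$ is strictly decreasing.

A *Young diagram* is a finite set $Y\subset\{1,2,\dots\}^2$ closed under decreasing either coordinate. The cell $(i,j)$ lies in column $i$ and row $j$, and we call $w_i+w_j$ its *weight*. Then
$$E(Y)=\sum_{(i,j)\in Y}(w_i+w_j).$$
A Young diagram is *optimal* if it minimizes $E$ among Young diagrams with $n$ cells. Let $S_a$ be the Young diagram with $n$ cells whose columns all have height $a$, except possibly the last.

## 2. Reduction to Young diagrams

**Lemma 1.** *Let $\lambda>1$. On Young diagrams, $\mathrm{Per}_\lambda=2E$. Minimizers of $\mathrm{Per}_\lambda$ of area $n$ exist. All rows and columns of a minimizer are intervals, and permuting its rows and its columns turns it into an optimal Young diagram.*

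*Proof.* Suppose $P$ meets a row or column in the points $z_1<\dots<z_k$. Since $z_i-z_h\ge i-h$ for $h<i$, this line contributes
$$2\sum_{i=1}^k\Big(w_1-\sum_{h<i}(z_i-z_h)^{-\lambda}\Big)\ge 2\sum_{i=1}^k w_i=2g(k)$$
to $\mathrm{Per}_\lambda(P)$. So $\mathrm{Per}_\lambda(P)\ge2E(P)$, with equality exactly when all rows and columns of $P$ are intervals.

The functional $E$ takes finitely many values on sets of $n$ cells. Let $P$ minimize it, and view the columns of $P$ as subsets of $\mathbb Z$. Suppose two columns satisfy $|C|\ge|C'|$ and $C'\not\subseteq C$. Sliding a cell along its row from $C'$ to a vacant place in $C$ changes $E$ by $w_{|C|+1}-w_{|C'|}<0$, which is impossible.

So the columns of $P$ are nested, and sorting its rows and columns by size gives a Young diagram $Y$ with $\mathrm{Per}_\lambda(Y)=2E(Y)=2E(P)$. Hence $\min\mathrm{Per}_\lambda=2\min E$. The minimizers of $\mathrm{Per}_\lambda$ are therefore exactly the minimizers of $E$ whose rows and columns are intervals. ∎

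## 3. Three moves

**Lemma 2.** *Let $\lambda>\lambda_*$. Up to transposition, every optimal Young diagram is $S_a$ for some $a\le l$.*

*Proof.* Let $Y$ be optimal, with $a$ rows and $b$ columns. By transposing, assume $a\le b$. If $Y$ is a rectangle we are done. Otherwise its top row has length $q<b$ and its last column has height $p<a$.

*Move 1.* If $q\le p$, turn the top row into a new last column. This changes $E$ by $q(w_{b+1}-w_a)<0$. Hence $q>p$. If $a=b$, the same argument for the transpose gives $p>q$. So $a<b$.

Call the points of $\{1,\dots,b-1\}\times\{1,\dots,a\}$ outside $Y$ *holes*, and let $h$ be their number. If $h=0$, then $Y=S_a$ and $n>a(b-1)\ge a^2$, as required. The other two moves exclude $h>0$.

*Move 2.* Suppose $h\ge p$. Delete the last column, which has weight greater than $g(p)$, and fill $p$ holes so as to obtain a Young diagram. Every hole $(i,j)$ has $i>q>p$ and $j>p$, so the added weight is at most $p(w_{p+2}+w_{p+1})$. Jensen's inequality and $\alpha2^\alpha>\frac57\sqrt2>1$ give
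$$\frac{g(p)}p-w_{p+1}=\frac1p\sum_{d=1}^p d^{-\alpha}\ge\Big(\frac2{p+1}\Big)^{\alpha}>\int_{p+1}^\infty t^{-\lambda}\,dt\ge w_{p+2}.$$
So $E$ decreases, a contradiction.

*Move 3.* Suppose $0<h<p$. Fill all the holes with the top $h$ cells of the last column; the result is $S_a$. List the holes in order of nonincreasing $i+j$. The first is $(b-1,a)$, and every other hole has a hole directly above it or directly to its right. So the $r$-th hole $(i,j)$ satisfies $i+j\ge a+b-r$, and hence $i+j-b\ge p+1-r\ge1$. Since $i,j<b$,
$$w_i-w_b=\sum_{d=i}^{b-1}d^{-\lambda}<\sum_{d=i+j-b}^{j-1}d^{-\lambda}\le w_{p+1-r}-w_j .$$
Thus the $r$-th hole weighs less than the $r$-th removed cell $(b,p+1-r)$. Again $E$ decreases, a contradiction. ∎

## 4. Optimal diagrams have least classical perimeter

**Lemma 3.** *Let $\lambda>\lambda_*$. If $a\le l$ and $s_a>s$, then $S_a$ is not optimal.*

*Proof.* Since $s_l=s$, we have $a<l$.

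For a height $j\le l$, write $n=jc+p$ with $1\le p\le j$, so that $s_j=j+c+1$. The diagram $S_j$ has $j$ rows, each of length $c$ or $c+1$. It has $c$ columns of height $j$ and one of height $p$. Therefore
$$E(S_j)=\sum_{d\ge1}\big(\min(jd,n)+C_j(d)\big)d^{-\lambda},\qquad C_j(d)=\begin{cases}cd+\min(p,d),&d\le j,\\ n,&d\ge j.\end{cases} \tag{2}$$

If $j<l$, then $n>j(j+2)$, so $c\ge j+2$. In this case put
$$D_j=\sum_{d>j}\big(\min((j+1)d,n)-\min(jd,n)\big)d^{-\lambda}.$$
The coefficient of $d^{-\lambda}$ here lies between $0$ and $d$. It is at most $p$ for $d=c$ and vanishes for $d>c$. Hence
$$D_j\le\sum_{j<d<k}d^{-\alpha}+p\,k^{-\lambda}\qquad\text{for every integer }k\ge c. \tag{3}$$

### The case $a\ge5$

For real $x>0$ let
$$T(x)=\sum_{d\ge2}\min(xd,n)\,d^{-\lambda}.$$
The term $d=1$ of (2) equals $s_j$, and $\min(nd/j,n)\le C_j(d)\le\min(\lceil n/j\rceil d,n)$. So
$$T(j)+T(n/j)\le E(S_j)-s_j\le T(j)+T(\lceil n/j\rceil). \tag{4}$$

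The key inequality is that, for $5\le j<l$ and $0<y\le n/j-1$,
$$T(j+1)+T(y)\le T(j)+T(n/j)+\frac{(j+1)y-n}{(j+1)^{\alpha}}. \tag{5}$$
To prove it, put $G=\sum_{d=2}^jd^{-\alpha}$. The definitions give
$$T(j+1)-T(j)=G+D_j,\qquad T(n/j)-T(y)\ge(n/j-y)\,G .$$
By (3) with $k=c$,
$$(j+1)^\alpha D_j\le c-j-1+p/j=n/j-j-1.$$
Also $(j+1)^\alpha G=\sum_{d=2}^j\big(\frac{j+1}d\big)^\alpha\ge j+1$. Indeed, the first three terms total at least $3^{5/7}+2^{5/7}+1.5^{5/7}>2.1+1.6+1.3=5$, and each of the other $j-4$ terms exceeds $1$. Hence
$$(j+1)^\alpha\big[T(j+1)+T(y)-T(j)-T(n/j)\big]\le\Big(\frac nj-j-1\Big)-(j+1)\Big(\frac nj-y-1\Big).$$
The right side equals $(j+1)y-n$, which proves (5).

Now let $A\le l$ be the least integer greater than $a$ with $s_A=s$. Put $B=\lceil n/A\rceil$ and $m=AB-n$. The inequality $s_{A-1}>s_A$ says that
$$n>(A-1)(B+1),\qquad\text{that is,}\qquad m\le B-A. \tag{6}$$
Apply (5) with $y=n/(j+1)$ for $a\le j\le A-2$, which is allowed because $n\ge j(j+1)$. Apply it with $y=B$ for $j=A-1$, which is allowed by (6). Summing and using (4),
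$$E(S_A)-s_A\le T(A)+T(B)\le T(a)+T(n/a)+mA^{-\alpha}\le E(S_a)-s_a+mA^{-\alpha}.$$
Since $s_a\ge s_A+1$, we obtain $E(S_A)<E(S_a)$ once we show that $m^{7/5}<A$.

This holds for $m\le3$, because $A\ge6$. Let $m\ge4$. From $A+B-1=s-1<2\sqrt n$ we get $(A+B-1)^2<4AB-4m$. Rearranging and using (6),
$$4A>(B-A-1)^2+4m\ge(m+1)^2 .$$
For $m=4,5,6$ this gives $A\ge7,10,13$ respectively, and indeed $4^7<7^5$, $5^7<10^5$ and $6^7<13^5$. For $m\ge7$ we have $(m+1)^2/4>m^{7/5}$, since this holds at $m=7$ and the ratio of the two sides increases. This settles the case $a\ge5$.

### The case $a\le4$

Write $n=ac+p$ as above. Since $a+c=s_a-1\ge2\sqrt n$, we have $(c-a)^2\ge4p$. As $c>a$ and $p\le a\le4$, it follows that $c-a>p$, unless $a=p=4$ and $c=8$.

In this exceptional case $n=36$. By (2), the coefficients of $1^{-\lambda},\dots,8^{-\lambda}$ in $E(S_4)-E(S_6)$ are $1,2,3,4,-4,-12,-8,-4$, and the others vanish. Since $5^\lambda>15$ and $(5/2)^\lambda>4$,
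$$5^\lambda\big(E(S_4)-E(S_6)\big)>15+8+3+4-28>0.$$

In all other cases we compare $S_a$ with $S_{a+1}$. Since $n=(a+1)c-(c-p)$,
$$e:=s_a-s_{a+1}-1=\Big\lfloor\frac{c-p}{a+1}\Big\rfloor-1\ge0 .$$
For $d\le a$, the coefficient of $d^{-\lambda}$ in (2) is $(s_a-1)d+\min(p,d)$ for $S_a$, and at most $s_{a+1}d$ for $S_{a+1}$. For $d>a$ we have $C_a(d)=C_{a+1}(d)=n$. Hence
$$E(S_a)-E(S_{a+1})\ge e+U-D_a,\qquad U:=\sum_{d=1}^a\min(p,d)\,d^{-\lambda}. \tag{7}$$

If $a=1$ and $e=0$, then $n\in\{4,5\}$. In that case $D_1\le2\cdot2^{-\lambda}+2\cdot3^{-\lambda}+4^{-\lambda}<1=U$, because $\lambda>\lambda_*$.

In the remaining cases, note that $a^\lambda(e+U-D_a)$ is nondecreasing in $\lambda$, term by term. So it suffices to show that it is positive at $\lambda=12/7$, and we now fix this value.

Put $k_0=2a+p+1$. The formula for $e$ gives $c\le k_0+e(a+1)$. Taking $k=k_0+e(a+1)$ in (3) yields
$$D_a\le V+e\theta,\qquad V:=\sum_{a<d<k_0}d^{-5/7}+p\,k_0^{-12/7},\qquad\theta:=\frac{a+1}{(2a+2)^{5/7}} .$$
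Here $\theta\le5\cdot10^{-5/7}<1$, and $\theta<3/4$ when $a=1$. The sums $U$ and $V$ have at most nine terms each, and satisfy the following bounds.

| $(a,p)$ | (1,1) | (2,1) | (2,2) | (3,1) | (3,2) | (3,3) | (4,1) | (4,2) | (4,3) | (4,4) |
|---|---|---|---|---|---|---|---|---|---|---|
| $U\ge$ | 1 | 1.30 | 1.60 | 1.45 | 1.91 | 2.06 | 1.54 | 2.09 | 2.34 | 2.43 |
| $V\le$ | 1.16 | 1.20 | 1.50 | 1.25 | 1.49 | 1.71 | 1.30 | 1.51 | 1.70 | 1.88 |

(To four decimals, the values of $d^{-5/7}$ for $d=2,\dots,13$ are .6095, .4562, .3715, .3168, .2781, .2491, .2264, .2082, .1931, .1804, .1695, .1601.)

For $a\ge2$ we get $e+U-D_a\ge U-V>0$. For $a=1$ and $e\ge1$ we get $e+U-D_a\ge\frac14+1-1.16>0$. By (7), $S_a$ is not optimal. ∎

The table is needed only for the value of the threshold. For $\lambda\ge3$, positivity in (7) is immediate from $D_a\le\sum_{d\ge2}d^{-2}<1\le U$.

## 5. Proof of the Theorem

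Let $\lambda>\lambda_*$. Minimizers exist by Lemma 1, so it suffices to show that every minimizer $P$ lies in $\mathscr M_n$.

By Lemmas 1–3, the rows and columns of $P$ are intervals. Moreover, up to transposition, $P$ is obtained by permuting the rows and columns of some $S_a$ with $a\le l$ and $s_a=s$.

So $\lfloor n/a\rfloor$ columns of $P$ equal one interval $I$ of length $a$. There is at most one further nonempty column, and it is a proper subinterval of $I$. A row of $I$ that misses this short column shows that the full columns are consecutive. A row that meets it shows that it is adjacent to them. Hence $P\in\mathscr M_n$.

For optimality of the threshold, take $n=5$. The class $\mathscr M_5$ consists of the congruent copies of $S_2$, so the straight line $S_1$ is not in it. By (2),
$$\mathrm{Per}_\lambda(S_1)-\mathrm{Per}_\lambda(S_2)=2\big(1-2\cdot2^{-\lambda}-2\cdot3^{-\lambda}-4^{-\lambda}\big),$$
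which is at most $0$ for $1<\lambda\le\lambda_*$. ∎

## 6. Two remarks

Neither remark is used in the proof.

**Remark 1 (the minimum over $\mathscr M_n$ is needed).** Let $n=21$. The $3\times7$ rectangle $R$ lies in $\mathscr M_{21}$, since $s_3=10=s$. Let $P$ be a $4\times5$ rectangle with one cell attached to a longer side, so that $P\notin\mathscr M_{21}$. Then $E(R)=3g(7)+7g(3)$ and $E(P)=5g(5)+4g(4)+g(1)$. Hence
$$\tfrac12\big(\mathrm{Per}_\lambda(R)-\mathrm{Per}_\lambda(P)\big)=2^{-\lambda}+2\cdot3^{-\lambda}-4\cdot4^{-\lambda}-6\cdot5^{-\lambda}-3\cdot6^{-\lambda}.$$
This exceeds $2^{-\lambda}-13\cdot4^{-\lambda}$, which is positive for all $\lambda\ge4$. So no threshold makes the inequality true for every $R\in\mathscr M_n$.

**Remark 2 (the square is not a sufficient competitor when $\lambda<2$).** Case (ii.1) in the proof of Proposition 4 of [1] asserts that $E(S_a)>E(S_l)$ whenever $S_l$ is a square with a protuberance and $s_a>s_l$. This fails for every $\lambda\in(1,2)$.

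For a large integer $t$, put
$$M=t(t+1),\qquad l=4M,\qquad a=l-t,\qquad n=l(l+1)-M+1=a(l+t+1)+1.$$
Then $s_a=2l+2>s_l$. Let $K$ be the rectangle with $l$ rows and $l+1$ columns. Deleting the top $M-1$ cells of its last column gives $S_l$, so
$$E(K)-E(S_l)\le2Mw_{l+1}+M^2(3M)^{-\lambda}.$$

To obtain $S_a$ from $K$, first delete the $M$ cells with both coordinates greater than $a$. Next turn the top $t$ rows, now of length $a$, into new columns. Each of these $at$ cells loses weight at least $(t+1)(l+t)^{-\lambda}$. Finally add one cell. Thus
$$E(K)-E(S_a)\ge2Mw_{l+1}+aM(l+t)^{-\lambda}-2w_1 .$$
Subtracting the two estimates and letting $t\to\infty$,
$$E(S_l)-E(S_a)\ge\big(4^{1-\lambda}-3^{-\lambda}+o(1)\big)M^{2-\lambda}-2w_1\longrightarrow\infty .$$
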